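\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Existence of flags of foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57R30; Secondary 57R32, 57R45}
\keywords{Flags of foliations, Haefliger structures, h-principle.}

\begin{abstract}
We prove a Thurston type existence theorem for flags of smooth foliations. On a closed manifold, a flag of distributions whose largest member has codimension at least two is homotopic to a flag of foliations if and only if its normal bundles come from a Haefliger flag. The length of the flag and its other ranks are arbitrary. The theorem also holds inside the leaves of a given foliation.
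\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A flag of foliations is a sequence $(\F_1,\dots,\F_t)$ of foliations of a manifold in which every leaf of $\F_i$ lies in a leaf of $\F_{i+1}$. Its tangent bundles form a flag of distributions. This paper deals with the integrability problem for flags:

\smallskip
\textit{Which flags of distributions on a closed manifold are homotopic to flags of foliations?}
\smallskip

\noindent We solve it for all flags whose largest member has codimension at least two. The only obstruction is the existence of a Haefliger structure adapted to the flag (Theorem \ref{main} and Corollary \ref{criterion}). The case where the largest member has codimension one is not settled here; see Remark \ref{codimone}.

The known obstructions go back to Bott's vanishing theorem \cite{Bott}. Feigin \cite{Fei} found such obstructions for flags and introduced their characteristic classes, which were developed by Cordero and Masa \cite{CM} and by Dom\'inguez \cite{Dom}. In the other direction, Haefliger \cite{Hae} reduced the existence of a single foliation on an open manifold to homotopy theory, and Thurston \cite{Th1,Th2} did so on closed manifolds. Eliashberg and Mishachev \cite{EM3} reproved Thurston's theorem in codimension at least two by wrinkling, and extended it to families. We claim no novelty for flags of length one. On closed orientable $3$-manifolds, Hardorp \cite{Har} constructed triples of transverse foliations, and hence complete flags.

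One cannot treat a flag by applying these theorems to its members in turn. A concordance of the larger foliation does not come with a concordance of the smaller one. More seriously, when two consecutive dimensions differ by one, Reeb stability forbids the local modifications on which the proofs rest.

As in \cite{EM3}, we localize the singularities in wrinkles and use the symmetry of a wrinkle to pass to leaves of dimension two. This leaves holes in Thurston's sense. A hole crossed by closed transversals can be filled, with parameters, by the method of Larcanch\'e \cite{Lar}; see also Eynard-Bontemps \cite{EB}. The new step is Lemma \ref{corankone}. It creates the missing closed transversals by changing all the larger foliations of the flag, and it obtains this change from the existence theorem for a shorter flag.

\section{Haefliger theory for flags}

In this section we introduce flags with singularities and show that the singularities can be confined to disjoint charts. All objects are of class $C^\infty$, and manifolds have no boundary unless stated otherwise. For Haefliger structures we refer to \cite{Hae}.

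\subsection{Flags of foliations}

Let $M$ be a manifold with a foliation $\G$ of dimension $m$ and codimension $k$. The foliation $\G$ is never changed. The main case is $k=0$, where $T\G=TM$.

\begin{definition}
A \emph{flag of distributions in $\G$} is a sequence $\tau$ of subbundles
$$0\neq\tau_1\subsetneq\tau_2\subsetneq\dots\subsetneq\tau_t\subsetneq\tau_{t+1}=T\G .$$
Its \emph{length} is $t$, and its \emph{coranks} are the ranks $q_i$ of the \emph{normal bundles} $\tau_{i+1}/\tau_i$. It is \emph{integrable} if each $\tau_i$ is tangent to a foliation $\F_i$. We then call $\F=(\F_1,\dots,\F_t)$ a \emph{flag of foliations in $\G$} and write $\tau=T\F$.
\end{definition}

We put $Q=q_1+\dots+q_t$ and $\F_{t+1}=\G$. A homotopy of flags has \emph{compact support} if it is stationary outside a compact set. Such a homotopy is induced by a compactly supported path of automorphisms of $T\G$. Hence a homotopy of $(\tau_2,\dots,\tau_t)$ carries along any subbundle of $\tau_2$ and any homomorphism defined on $\tau_2$.

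\subsection{Haefliger flags}

Write the points of $\R^k\times\R^Q$ as $(y,w_t,\dots,w_1)$, with $w_i\in\R^{q_i}$. Let $\Gamma$ be the pseudogroup of local diffeomorphisms which preserve the foliation by the levels of $y$ and, for each $i$, the foliation by the levels of $(y,w_t,\dots,w_i)$.

\begin{definition}
A \emph{Haefliger flag over $\G$} is a $\Gamma$-structure $\Ha$ on $M$ whose local projections
$$(y_\alpha,f_\alpha):U_\alpha\longrightarrow\R^k\times\R^Q$$
are such that $y_\alpha$ is a submersion defining $\G$. A \emph{concordance} is a Haefliger flag on $M\times[0,1]$ over $\G\times[0,1]$.
\end{definition}

The derivatives of the transition germs in the variables $w$ define a vector bundle $N_\Ha$ of rank $Q$. It has subbundles $N_i=\{w_t=\dots=w_i=0\}$, with $N_1=0$, and we put $N_{t+1}=N_\Ha$. The bundles $N_{i+1}/N_i$ are the \emph{normal bundles} of $\Ha$. The differentials of the $f_\alpha$ along $\G$ glue to a homomorphism
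$$d\Ha:T\G\longrightarrow N_\Ha .$$
Flags of foliations in $\G$ are the Haefliger flags with $Q<m$ for which $d\Ha$ is onto. For them, $T\F_i=(d\Ha)^{-1}(N_i)$.

As usual, $\Ha$ is induced on the zero section of $N_\Ha$ by a germ of flag of foliations on the total space. Nearby sections induce concordant Haefliger flags. Over $U_\alpha$ these sections correspond to the maps $C^0$-close to $f_\alpha$.

\begin{example}\label{sum}
A map $f:M\to\R^Q$ defines a Haefliger flag with trivial normal bundles. More generally, let $\Ha'$ have coranks $q_2,\dots,q_t$ and let $f_1:M\to\R^{q_1}$ be a map. Appending $f_1$ to the local projections gives a Haefliger flag $(\Ha',f_1)$ with coranks $q_1,\dots,q_t$. One may replace $f_1$ by the zero section of a flat vector bundle $E$ of rank $q_1$. The new normal bundle is then $E$.
\end{example}

\begin{definition}
Let $Q<m$. A \emph{formal flag} is a pair $(\Ha,\Phi)$, where $\Ha$ is a Haefliger flag over $\G$ and $\Phi:T\G\to N_\Ha$ is an epimorphism equal to $d\Ha$ outside a compact set. We denote by $\tau(\Phi)$ the flag of distributions $\big(\Phi^{-1}(N_i)\big)_{1\le i\le t}$.
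\end{definition}

\subsection{Localization of the singularities}

Take coordinates $\lambda\in\R^l$, $v\in\R^{q-1}$, $z\in\R$ and $x=(x_-,x_+)\in\R^s\times\R^{p-s}$. The \emph{standard wrinkle}, fibered over $\lambda$, is the map to $\R^q$ given by
\begin{equation}\label{wrinkle}
(\lambda,v,z,x)\longmapsto\big(v,\ z^3+3(|\lambda|^2+|v|^2-1)z+|x_+|^2-|x_-|^2\big).
\end{equation}
It is considered on an arbitrarily thin neighborhood of its \emph{membrane}
$$\{|\lambda|^2+|v|^2+z^2\le1,\ x=0\}.$$
The $z$-derivative of the last component is
$$\gamma_0=3(z^2+|\lambda|^2+|v|^2-1).$$
The \emph{regularized differential} is obtained from the fiberwise Jacobian matrix by replacing $\gamma_0$ with a function $\gamma$ which is positive on $\{x=0\}$ and equals $\gamma_0$ outside a compact subset of the neighborhood. It is an epimorphism, and the admissible functions $\gamma$ form a convex set.

A fibered map is \emph{wrinkled} if it is fiberwise equivalent to a standard wrinkle on each of finitely many disjoint open sets, and is a fiberwise submersion elsewhere. We use the following theorem of Eliashberg and Mishachev.

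\begin{thm}[{\cite[Section 1.5]{EM1}}]\label{EM}
Let $V\to\R^l$ be a submersion, $f:V\to\R^q$ a map, and $\Phi$ an epimorphism from the tangent bundle of the fibers to $\R^q$. Suppose that $\Phi$ is the fiberwise differential of $f$ near a closed set $K$ with relatively compact complement. Then there is a fibered wrinkled map, equal to $f$ near $K$, whose regularized differential is homotopic to $\Phi$ relative to $K$. It can be chosen arbitrarily $C^0$-close to $f$ and with arbitrarily small wrinkles.
\end{thm}

\begin{lemma}\label{localize}
Let $(\Ha,\Phi)$ be a formal flag with arbitrary coranks. After a concordance of $\Ha$ and a homotopy of $\Phi$, both with compact support, the local projections of $\Ha$ are wrinkled, fibered over the local leaf spaces of $\G$, and $\Phi$ is the regularized differential. There are finitely many wrinkles, and each lies in a single chart of $\Ha$ and of $\G$.
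\end{lemma}

\begin{proof}
Cover the closure of $\{\Phi\ne d\Ha\}$ by the interiors of closed cubes $K_1,\dots,K_r$, each inside a larger closed cube $K_j'$ of a chart. Suppose that the conclusion holds near a closed set $A$ which contains $K_1,\dots,K_{j-1}$, the complement of $\bigcup_iK_i$, and the wrinkles created so far. We take all wrinkles so small that a wrinkle meeting some $K_i$ lies in the interior of $K_i'$, and a wrinkle meeting $K_i'$ lies in the $i$-th chart.

In the $j$-th chart, take a cube containing $K_j'$ and the wrinkles which meet $K_j'$. Since the cube is contractible, the pair $(f_j,\Phi)$ extends from it to $\R^k\times\R^m$ so as to be a linear fiberwise submersion, with its differential, near infinity. Delete the membranes of these wrinkles. Apply Theorem \ref{EM} relative to $A\cap K_j'$, to the remaining part of these wrinkles, and to a neighborhood of infinity.

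Keep the result near $K_j$ and near the new wrinkles which meet $K_j$. Cut off both the change of $f_j$ and the homotopy of $\Phi$ inside $K_j'$. The change of $f_j$ is $C^0$-small, so it defines a concordance of $\Ha$. This completes the inductive step.
\end{proof}

\section{Holes and their fillings}

Here we reduce the removal of a wrinkle to a problem about plane fields on solid tori. The notion of a hole is Thurston's \cite{Th1}, and the use of the symmetry of \eqref{wrinkle} follows \cite{EM3}.

\subsection{Families of solid tori}

Let $S^1=\R/\Z$, with coordinate $u$. Let $\mathcal D$ be the group of increasing diffeomorphisms of $\R$ commuting with $u\mapsto u+1$. It is a convex set. Write $R_c$ for the translation by $c$.

Fix a Diophantine number $a$. By Herman's theorem \cite[Annexe]{Her}, every $\varphi\in\mathcal D$ sufficiently $C^\infty$-close to the identity satisfies
\begin{equation}\label{herman}
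\varphi R_a=R_c\,gR_ag^{-1},\qquad c\in\R,\ g\in\mathcal D,
\end{equation}
with $(c,g)=(0,\id)$ for $\varphi=\id$. The pair $(c,g)$ is given by the Nash--Moser theorem, so it depends smoothly on any smooth parameters of $\varphi$; see \cite{Ham}. The next lemma is essentially that of Larcanch\'e \cite{Lar}. We prove it in the form that we need.

\begin{lemma}\label{tori}
Let $D$ be a closed disc and $B$ a manifold. Let $(\xi_b)_{b\in B}$ be a smooth family of plane fields on $D\times S^1$, transverse to the circles and integrable near $\partial D\times S^1$. Suppose that $\xi_b=\ker du$ for $b$ outside a compact set. Then the family is homotopic to a smooth family of integrable plane fields. The homotopy is stationary near $\partial D\times S^1$ and for $b$ outside a compact set.
\end{lemma}

\begin{proof}
We regard $\xi_b$ as a connection. Let $\varphi_b\in\mathcal D$ be its holonomy around $\partial D$. Subdividing the path $(1-s)\id+s\varphi_b$, we write $\varphi$ as a product of families close to the identity, all trivial outside a compact set $B_0$. Let $e$ be a compactly supported function on $B$ equal to $1$ on $B_0$. By \eqref{herman}, each factor equals
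$$R_c\cdot gR_{ea}g^{-1}\cdot R_{-ea}.$$
Hence $\varphi=\prod_i g_iR_{c_i}g_i^{-1}$, where $c_i$ and $g_i$ are smooth in $b$ and trivial outside a compact set.

Choose disjoint discs $D_i$ in the interior of $D$, with polar coordinates $(r,\theta)$, $\theta\in\R/\Z$. Let $h(r)$ be $0$ near the center and $1$ near the boundary. The factorization gives a family of connections $\xi'_b$, flat outside the $D_i$, with boundary holonomy $\varphi_b$, and equal to
$$\ker\big(du-c_i(b)h(r)\,d\theta\big)$$
in a suitable trivialization over $D_i$. Near $\partial D$, the flat connections $\xi_b$ and $\xi'_b$ have the same holonomy in $\mathcal D$. They therefore differ by a gauge transformation with values in $\mathcal D$, which extends over $D$ by convexity. So we may assume that $\xi'_b=\xi_b$ near $\partial D$, and for $b$ outside a compact set. The linear homotopy of connections joins $\xi$ to $\xi'$.

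Let $\psi(r)$ vanish near the center and the boundary of $D_i$, and equal $\pi/2$ near the support of $h'$. Let $\mu$ be a compactly supported function on $B$ equal to $1$ on the supports of the $c_i$. Over $D_i$ we replace $\xi'_b$ by the kernel of the nowhere vanishing form
$$\omega_b=\cos\big(\mu(b)\psi(r)\big)\big(du-c_i(b)h(r)\,d\theta\big)+\sin\big(\mu(b)\psi(r)\big)\,dr .$$
If $c_i(b)=0$, or away from the support of $h'$, this form is $A(r)\eta+C(r)\,dr$ with $\eta$ closed, so it is integrable. Near the remaining points it equals $dr$. Replacing $\mu$ by $s\mu$, $0\le s\le1$, gives the required homotopy.
\end{proof}

\subsection{Holes}

\begin{definition}\label{hole}
A \emph{hole} with coranks $q_1,\dots,q_t$ is a product $D\times I\times B$ with the following structure. The factor $D$ is an open rectangle with coordinates $(\sigma,z)$, and $I$ is an open interval with coordinate $u$. The factor $B$ has coordinates $b=(y,w_t,\dots,w_2,v)$, with $v\in\R^{q_1-1}$. It is the product of an open ball centered at $0$ in the variables $(y,w_t,\dots,w_2)$ and an open cube in the variables $v$.

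The foliation $\G$ is given by the levels of $y$. For $i\ge2$, the distribution $\tau_i$ is tangent to the levels of $(y,w_t,\dots,w_i)$. Finally,
\begin{equation}\label{holeform}
\tau_1=\{\,db=0,\ \ du+\chi(\sigma)\,\delta(z,u,b)\,dz=0\,\},
\end{equation}
where $\delta$ has compact support, and $\chi$ equals $1$ near one end of its interval and $0$ near the other.

The hole \emph{can be filled} if $\tau$ is homotopic in $\G$, with compact support, to an integrable flag.
\end{definition}

The plane field $\tau_1$ is integrable outside the support of $\chi'\delta$, which is compact. We denote by $S\subset I\times B$ the projection of the support of $\delta$.

\begin{lemma}\label{coranktwo}
A hole with $q_1\ge2$ can be filled.
\end{lemma}

\begin{proof}
The coordinates $(u,v_1)$ range over an open rectangle, and $S$ projects into a smaller closed rectangle. Embed an open annulus $S^1\times(-1,1)$ in the first rectangle so that it contains the second, and so that each segment $v_1=\mathrm{const}$ of the second is an arc of one of its circles.

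The products of $D$ with these circles form a family of solid tori, parametrized by $(-1,1)$ and by the other coordinates of $b$. They lie in the leaves of $\tau_2$. The plane field $\tau_1$ is tangent to them and transverse to the circles, and it equals $TD$ for parameters outside a compact set. Apply Lemma \ref{tori} to a large closed disc in $D$.
\end{proof}

\subsection{Removal of a wrinkle}

\begin{proposition}\label{removal}
Let $\F'=(\F_2,\dots,\F_t)$ be a flag of foliations in $\G$, empty if $t=1$. Let $V$ be an open subset of a chart of $\F_2$. Let $f_1:V\to\R^{q_1}$ be a wrinkle fibered over the local leaf space of $\F_2$, and let $\tau_1\ne0$ be the kernel of its regularized differential. Suppose that every hole with coranks $q_1,\dots,q_t$ can be filled.

Then there is a flag of foliations $\F$ on $V$, concordant to $(\F',f_1)$, with $T\F$ homotopic to $(\tau_1,T\F')$. The concordance and the homotopy have compact support.
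\end{proposition}

\begin{proof}
We use the coordinates of \eqref{wrinkle}, with $q=q_1$. The foliation $\F_2$ is given by the levels of $\lambda$, and $\F_3,\dots,\F_{t+1}$ are pulled back from the space of $\lambda$. Shrinking $V$, we may assume that
$$V=W\times\{|x|^2<3\varepsilon\},$$
where $W$ is a bounded neighborhood of the unit disc in the variables $(\lambda,v,z)$. Put $\widehat V=W\times\R^2$, with coordinates $(u,\sigma)$ on $\R^2$, and define
$$\kappa:V\longrightarrow\widehat V,\qquad \kappa(\lambda,v,z,x)=\big(\lambda,v,z,\ |x_+|^2-|x_-|^2,\ |x|^2\big).$$

Choose three functions:
\begin{itemize}
\item $\beta\ge0$, with compact support in $W$, such that $\gamma_0+\beta>0$;
\item $\chi_0(u)\ge0$, with compact support in $(-\varepsilon,\varepsilon)$, such that $\chi_0(0)=1$;
\item $\chi(\sigma)$, equal to $1$ near $(-\infty,\varepsilon]$ and to $0$ near $[2\varepsilon,\infty)$.
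\end{itemize}
Put $\delta=\beta\chi_0$ and $\gamma=\gamma_0+\chi\delta$. Then $\gamma\circ\kappa$ is an admissible regularization, and we use it to define $\tau_1$.

Let $\widehat\tau$ be the flag on $\widehat V$ whose first member is the plane field
$$\widehat\tau_1=\{\,d\lambda=0,\ dv=0,\ du+\gamma\,dz=0\,\}.$$
Its other members and its ambient foliation are pulled back from the space of $\lambda$, as on $V$. The map $\kappa$ is transverse to $\widehat\tau_1$: on $\{x=0\}$ we have $\gamma\circ\kappa>0$, and elsewhere $u\circ\kappa$ has a non-zero $x$-derivative. Moreover $\kappa^*\widehat\tau=(\tau_1,T\F')$.

Where $\gamma$ does not depend on $\sigma$, the field $\widehat\tau_1$ is integrable. So it is integrable outside a compact subset of
$$O=W\times(-\varepsilon,\varepsilon)\times(\varepsilon,2\varepsilon).$$
On $O$ we have $|u|<\sigma$. Hence $x_+$ and $x_-$ are both non-zero on $\kappa^{-1}(O)$, and $\kappa^{-1}(O)\to O$ is a proper submersion, possibly with empty source.

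\smallskip
\noindent\emph{Reduction to holes.} Use a fine partition of unity to write $\delta=\sum_j\delta_j$. Replace $\gamma$ by
$$\gamma_0+\sum_j\chi_j(\sigma)\delta_j ,$$
where the $\chi_j$, $j\ge1$, pass from $1$ to $0$ inside disjoint subintervals of $(\varepsilon,2\varepsilon)$. Linear interpolation gives a homotopy of $\widehat\tau$ with compact support in $O$.

Over the $j$-th subinterval the defining form is $du+(\gamma_j+\chi_j\delta_j)\,dz$, where $\gamma_j$ does not depend on $\sigma$. The bound $|\gamma_j|\le|\gamma_0|+\delta$ is independent of the partition. So, for a fine enough partition, the support of $\delta_j$ lies in a small flow box of $\partial_z-\gamma_j\partial_u$ inside $W\times(-\varepsilon,\varepsilon)$.

In this box, replace $u$ by the value $u'$ that it takes on the same flow line at a fixed $z$. For fixed $(\lambda,v)$ we have $du+\gamma_j\,dz=g\,du'$, with $g>0$ independent of $\sigma$. The defining form becomes a multiple of $du'+\chi_j(\delta_j/g)\,dz$, which is of the type \eqref{holeform}. Replacing $\lambda$ by coordinates adapted to $\F_3,\dots,\F_{t+1}$, we obtain a hole.

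These holes are disjoint, and the flag is integrable outside compact subsets of them. Filling them gives a flag of foliations $\widehat\F$ on $\widehat V$, homotopic to $\widehat\tau$ with compact support in $O$. Since $\kappa$ is a proper submersion over $O$, the pullback $\F=\kappa^*\widehat\F$ is a flag of foliations, and the homotopy pulls back to a homotopy with compact support in $V$.

\smallskip
\noindent\emph{The concordance.} There is a compact set $W'\subset W$ such that, outside $C=W'\times\R\times(-\infty,2\varepsilon]$, the flag $\widehat\F$ is defined by $\lambda$, $v$ and the function
$$z^3+3(|\lambda|^2+|v|^2-1)z+u .$$
None of these depends on $\sigma$. The set $\kappa^{-1}(C)$ is compact. Let $\zeta\ge0$ be a compactly supported function on $V$ equal to $1$ on it. Let $\kappa_s$ be obtained from $\kappa$ by adding $3\varepsilon s\zeta$ to the last coordinate. Then $\kappa_1$ misses $C$, so $\kappa_1^*\widehat\F=(\F',f_1)$ as Haefliger flags. The pullbacks $\kappa_s^*\widehat\F$, $0\le s\le1$, form the required concordance.
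\end{proof}

\section{The existence theorem for flags}

\begin{thm}\label{main}
Let $(\Ha,\Phi)$ be a formal flag on a foliated manifold $(M,\G)$, with coranks $q_1,\dots,q_t$ such that $q_t\ge2$. Then there is a flag of foliations $\F$ in $\G$ which is concordant to $\Ha$ and such that $T\F$ is homotopic to $\tau(\Phi)$. The concordance and the homotopy have compact support.
\end{thm}

The proof is by induction on $t$, for all foliated manifolds at once. The inductive hypothesis is used twice. It makes the larger members of the flag integrable, and it supplies closed transversals when $q_1=1$.

\subsection{Holes of corank one}

When $q_1=1$ there is no variable $v_1$ in which to close up the interval $I$. We close it up in a direction tangent to $\tau_1$ instead, and change the larger foliations to make this possible.

\begin{lemma}\label{corankone}
Let $t\ge2$, and suppose that Theorem \ref{main} holds in length $t-1$. Then every hole of length $t$ with $q_1=1$ and $q_t\ge2$ can be filled.
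\end{lemma}

\begin{proof}
Write $b=(y,w)$, with $w=(w_t,\dots,w_2)\in\R^{Q-1}$. Note that $Q-1\ge q_t\ge2$. Choose a closed interval $I'\subset I$ and a closed ball $B'\subset B$ centered at $0$, with $S$ in the interior of $I'\times B'$.

By \eqref{holeform}, we have $\tau_1=TD$ outside $L\times S$, where $L\subset D$ is a closed half-strip reaching one side of $D$. Moreover, $\tau_1$ is integrable outside $L_0\times S$, where $L_0$ is a compact rectangle at the closed end of $L$. Identify $D$ with the disc $\{r<3\}$, with polar coordinates $(r,\theta)$, $\theta\in\R/2\pi\Z$, in such a way that
$$L\subset\{r\ge1,\ |\theta|\le1\},\qquad L_0\subset\{1\le r\le2,\ |\theta|\le1\}.$$

Let $P=(0,3)\times I\times B$, with coordinates $(r,u,y,w)$ and with ambient foliation given by the levels of $y$. The map $(w,u)$ defines a flag of foliations on $P$, which we call standard. Its smallest leaves are the $r$-lines. Put $Z=[1,3)\times S$. Outside $Z\times S^1_\theta$, the flag of the hole on $\{r>0\}=P\times S^1_\theta$ is the pullback of the standard flag. Hence any homotopy of the standard flag with compact support in $P\setminus Z$ induces a homotopy of the flag of the hole.

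\smallskip
\noindent\emph{A return handle.} Put $J=[\frac12,\frac52]$, and regard $I'$ as an arc of a circle $S^1$. Choose an embedding
$$\iota:J\times S^1\longrightarrow(0,3)\times I$$
which is the inclusion near $J\times I'$, and whose image meets $[\frac12,3)\times I'$ only in $J\times I'$. Thus the annulus returns through the region $r<\frac12$.

Let $A(u)$, $u\in S^1$, be a family of rotations of two of the coordinates $w$, equal to the identity near $I'$. Define
$$j:J\times S^1\times B'\longrightarrow P,\qquad j(r,u,y,w)=\big(\iota(r,u),\,y,\,A(u)w\big).$$
This embedding preserves $y$ and extends to a slightly larger domain. We call the image of $J\times\overline{(S^1\setminus I')}\times B'$ the \emph{handle}. It is compact and disjoint from $Z$.

Along the core arc of the handle, the differential of $j$ in the variables $(r,u,w)$ is a loop in $GL^+_{Q+1}(\R)$. Since $Q+1\ge4$, this group has fundamental group $\Z/2$. A full turn of $A$ changes the class of the loop. We choose $A$ so that the loop is null-homotopic.

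\smallskip
\noindent\emph{Changing the larger foliations.} Let $\Psi_0=(dw,du)$ be the standard epimorphism on $P$, restricted to the levels of $y$. Near the image of $j$ we also have the epimorphism $(dw,du)\circ(dj)^{-1}$. The two agree near $J\times I'\times B'$. By the choice of $A$, they are homotopic on the handle relative to its ends. So $\Psi_0$ is homotopic, with support in a small neighborhood of the handle, to an epimorphism $\Psi=(\Psi',\Psi_1)$ which equals $(dw,du)\circ(dj)^{-1}$ near the image of $j$.

Choose a map $f':P\to\R^{Q-1}$ equal to $w\circ j^{-1}$ near the image of $j$, and to $w$ outside the same neighborhood of the handle. Then $(f',\Psi')$ is a formal flag of length $t-1$ on the open manifold
$$P^\circ=P\setminus\big(Z\cup\operatorname{im}j\big),$$
because $\Psi'=df'$ outside a compact subset of $P^\circ$. Its smallest distribution $\ker\Psi'$ has rank two.

By hypothesis, $\tau(\Psi')$ is homotopic, with compact support in $P^\circ$, to an integrable flag. Carry the line field $\ker\Psi\subset\ker\Psi'$ along this homotopy. A line field is integrable, so we obtain a flag of foliations of length $t$ on $P$. It is homotopic to the standard flag with compact support in $P\setminus Z$. Its pullback by $j$ is the flag defined by $(w,u)$ on $J\times S^1\times B'$.

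\smallskip
\noindent\emph{Filling.} Take the product of this homotopy with $S^1_\theta$ and apply it to the hole. The resulting flag is still integrable outside $L_0\times S$. Let $D'=J\times\{|\theta|\le2\}$. Through $j$, the product $D'\times S^1\times B'$ is embedded in the hole, and it contains $L_0\times S$ in its interior.

On this product, $\tau_2$ is tangent to the solid tori $D'\times S^1\times\{b\}$. The plane field $\tau_1$ is transverse to the circles and integrable near $\partial D'$. It equals $TD'$ for $b$ outside a compact subset of the interior of $B'$. Lemma \ref{tori} now makes $\tau_1$ integrable, without any further change of $\tau_2,\dots,\tau_t$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $t\ge1$. If $t\ge2$, assume the theorem in length $t-1$. Every hole with coranks $q_1,\dots,q_t$ can then be filled. Indeed, Lemma \ref{coranktwo} applies if $q_1\ge2$, which includes the case $t=1$, and Lemma \ref{corankone} applies otherwise.

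By Lemma \ref{localize}, we may assume that $\Phi=d\Ha$ outside compact subsets of finitely many disjoint open sets, each contained in a chart. It suffices to treat one of these sets, say $U$. There $\Ha$ is defined by a map $(f',f_1):U\to\R^{Q-q_1}\times\R^{q_1}$, and $\Phi=(\Phi',\Phi_1)$.

If $t\ge2$, the pair $(f',\Phi')$ is a formal flag of length $t-1$ on $U$. The inductive hypothesis gives a flag of foliations $\F'=(\F_2,\dots,\F_t)$, concordant to the Haefliger flag of $f'$, with $T\F'$ homotopic to $\tau(\Phi')$. If $t=1$, we take $\F'$ empty, so that $\F_2=\G$.

Appending $f_1$ to the concordance shows that $\Ha$ is concordant to $(\F',f_1)$. Carrying $\Phi_1|_{\ker\Phi'}$ along the homotopy gives an epimorphism
$$\widetilde\Phi_1:T\F_2\longrightarrow\R^{q_1}.$$
It equals $df_1|_{T\F_2}$ outside a compact set, and $(\ker\widetilde\Phi_1,T\F')$ is homotopic to $\tau(\Phi)$.

Now $(f_1,\widetilde\Phi_1)$ is a formal flag of length one over the foliation $\F_2$. Apply Lemma \ref{localize} to it. After compactly supported homotopies of $f_1$ and $\widetilde\Phi_1$, the map $f_1$ is wrinkled along the leaves of $\F_2$, and $\widetilde\Phi_1$ is its regularized differential. Outside the wrinkles, $(\F',f_1)$ is a flag of foliations. Proposition \ref{removal} removes each wrinkle.

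All these concordances and homotopies have compact support in $U$. This proves the theorem. \qed

\subsection{Integrability of flags of distributions}

\begin{corollary}\label{criterion}
Let $(M,\G)$ be a closed foliated manifold, and let $\tau$ be a flag of distributions in $\G$ with $\operatorname{rank}(T\G/\tau_t)\ge2$. Then $\tau$ is homotopic to a flag of foliations in $\G$ if and only if the bundles $\tau_{i+1}/\tau_i$ are isomorphic to the normal bundles of a Haefliger flag over $\G$.
\end{corollary}

\begin{proof}
A flag of foliations is a Haefliger flag, and homotopic flags have isomorphic normal bundles. This gives the necessity. Conversely, filtrations of smooth vector bundles split. So the given isomorphisms define an epimorphism $\Phi:T\G\to N_\Ha$ with $\tau(\Phi)=\tau$. Since $M$ is compact, $(\Ha,\Phi)$ is a formal flag, and Theorem \ref{main} applies.
\end{proof}

For $k=0$, the condition says that the classifying map of the normal bundles lifts through
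$$B\Gamma\longrightarrow BGL_{q_1}(\R)\times\dots\times BGL_{q_t}(\R).$$
The obstructions of \cite{Fei,CM} are obstructions to this lift. The corollary shows that a lift is all that is needed.

\begin{corollary}\label{flat}
In the situation of Corollary \ref{criterion}, suppose that $\tau_{i+1}/\tau_i$ admits a flat connection for every $i<t$. This holds, for instance, if $q_1=\dots=q_{t-1}=1$. Then $\tau$ is homotopic to a flag of foliations if and only if $\tau_t$ is homotopic to a foliation in $\G$.
\end{corollary}

\begin{proof}
Start from a foliation homotopic to $\tau_t$ and append the flat bundles, as in Example \ref{sum}. Then apply Corollary \ref{criterion}. Real line bundles are flat.
\end{proof}

\begin{example}
A closed $n$-manifold with $r$ independent vector fields, $2\le r<n$, carries a flag of foliations of codimensions $r,r-1,\dots,2$. Indeed, a constant map to $\R^r$ is a Haefliger flag with trivial normal bundles. For the sphere $S^n$ the converse holds too, since bundles of rank one or two on $S^n$ are trivial when $n\ge3$.
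\end{example}

\begin{corollary}
Let $\Ha$ be a Haefliger flag on a closed manifold $M$, with $k=0$ and $q_t\ge2$. There is a fiber bundle $\pi:X\to M$ with closed fibers and with a section, such that $\pi^*\Ha$ is concordant to a flag of foliations on $X$. In particular, every characteristic class which is non-zero for $\Ha$ is non-zero for a flag of foliations on a closed manifold.
\end{corollary}

\begin{proof}
Let $X$ be the product of a circle and the sphere bundle of $N_\Ha\oplus\R$. Its vertical tangent bundle is isomorphic to $\pi^*N_\Ha\oplus\R$. So there is an epimorphism $TX\to\pi^*N_\Ha$ with non-zero kernel, and Theorem \ref{main} applies. Since $\pi$ has a section, $\pi^*$ is injective in cohomology.
\end{proof}

\begin{rmk}\label{codimone}
Theorem \ref{main} is false for $q_t=1$, already when $t=1$ and $k=0$. On $S^3\times\R$ take the function $f(x,r)=r^2$. Since $S^3$ has a nowhere vanishing $1$-form, there is a nowhere vanishing $1$-form $\Phi$ equal to $df$ outside a compact set. It coorients the spheres outwards at both ends. By Reeb stability, a coorientable foliation which equals the foliation by spheres near infinity is a product, so it has no such coorientation.

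This example does not exclude an analogue of Corollary \ref{criterion} for $q_t=1$, and we leave that question open. Our results do apply to flags whose largest member is a given foliation of codimension one, provided that the next corank is at least two. It is enough to take that foliation as $\G$.
\end{rmk}

\end{document}
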